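# Convergence and boundary dynamics of the gradient flow for holographic superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gradient flow of Mikula, Carrington and Kunstatter for a charged scalar on a planar AdS$_4$ black hole, so far explored numerically. At zero magnetic field, and at every temperature below the critical one, we prove exponential convergence to the hairy black hole or to the dark soliton. The initial scalar profile is nonnegative, but need not be small or homogeneous. The energy is not a Lyapunov function: at low temperature, trajectories that start arbitrarily close to the vacuum undershoot its equilibrium value by an unbounded factor. We also show that the boundary condensate and charge density do not change in any finite flow time. Their equilibrium values travel towards the boundary behind a front, whose position, width and profile we determine. Finally, we give a modified flow along which the free energy decreases and the boundary observables converge exponentially.

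## I. INTRODUCTION

Holography [1] describes a strongly coupled superconductor in 2+1 dimensions by a charged scalar outside a black hole in four-dimensional anti-de Sitter (AdS) space [2,3]. Below a critical temperature the black hole develops scalar hair, whose falloff at the AdS boundary gives the condensate.

Mikula, Carrington and Kunstatter [4] proposed to follow the formation of the hair with a gradient flow of the static energy. Integrating numerically from small perturbations of the vacuum, they reached homogeneous condensates, dark solitons [5] and magnetic droplets. They observed that the energy decreased along these trajectories, and used it to parametrize an induced flow of the boundary condensate.

The closest rigorous results concern static solutions. Zheng [6] constructed hairy black holes that bifurcate from Reissner–Nordström–AdS. Yu [7] showed, in the AdS$_5$ probe model, that a nodeless condensate is the unique minimizer of the free energy and is stable. These results do not control the flow of Ref. [4], which descends in the scalar field but ascends in the electric potential. We know of no previous convergence theorem for it.

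First, we prove that the flow converges at every temperature, without smallness or translational symmetry of the data (Theorem 1). The proof uses a Volterra-type entropy weighted by the fixed point, as in predator–prey systems [8]. It also uses the Picone identities behind the static uniqueness arguments of Refs. [7,9], a device of Nash [10], and a cross term of the kind used in hypocoercivity [11]. Static uniqueness follows as a corollary, and we do not claim it as new.

Secondly, we show that the interpretation proposed in Ref. [4] needs two corrections. The energy is not monotone at low temperature, even for small perturbations of the vacuum (Theorem 2). The boundary observables are exactly frozen (Theorem 3). The formal mechanism behind the second fact was noticed by Figueras, Lucietti and Wiseman [12, App. C], who found that the boundary expansion of a heat flow need not converge at late times; see also Ref. [13]. We prove it for the nonlinear system and find the front that reconciles it with convergence in the bulk. Theorem 4 gives a flow that has neither defect.

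Section II recalls the model and the flow. Section III rewrites the equations and constructs their fixed points. Section IV contains the four theorems, and Sec. V discusses their scope. The supporting estimates are collected in the Appendix.

## II. PRELIMINARIES

### A. The holographic superconductor

We work in the probe limit with $L=1$ and $m^2=-2$, and scale the coordinates and the gauge field by $\alpha=4\pi T/3$. The background is

$$ds^2=\frac1{u^2}\Big(-h\,dt^2+d\vec x^{\,2}+\frac{du^2}{h}\Big),\qquad h=1-u^3 ,\tag{1}$$

with the AdS boundary at $u=0$ and the horizon at $u=1$. We take the scalar $p$ to be real and $A_t$ to be the only component of the gauge field. The flow preserves this choice. Both fields may depend on $u$ and on $\vec x=(x,y)\in\Sigma$.

Throughout, $\nabla$ acts on $\vec x$, $\int$ means $\int du\,d^2x$, and $c,C$ are positive constants that may change from line to line. The energy is

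$$\mathcal E=\frac12\int\Big[\frac{hp_u^2+|\nabla p|^2}{u^2}-\frac{2p^2}{u^4}-(\partial_uA_t)^2-\frac{|\nabla A_t|^2}{h}-\frac{p^2A_t^2}{u^2h}\Big].\tag{2}$$

The potential vanishes at the horizon, and at the boundary

$$p=c_2u^2+\dots,\qquad A_t=\mu-\bar\rho\,u+\dots\tag{3}$$

Here $c_2$ is the condensate and $\bar\rho$ is the charge density. The constant $\mu>0$ is the chemical potential divided by $\alpha$, so large $\mu$ means low temperature.

### B. Gradient flow

The covariant flow of Ref. [4] reduces to

$$\begin{aligned}\dot p&=u^4\partial_u\big(u^{-2}h\,\partial_up\big)+u^2\nabla^2p+2p+\frac{u^2}{h}A_t^2p,\\ \dot A_t&=u^2h\,\partial_u^2A_t+u^2\nabla^2A_t-p^2A_t ,\end{aligned}\tag{4}$$

where a dot denotes a derivative with respect to the flow parameter $\tau$. (The Cartesian reduction printed in Ref. [4] has an extra factor $h$ on $\partial_x^2A_t$, which is absent from the covariant and axial equations there.)

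We treat a larger family of configuration space metrics. We multiply both right sides of (4) by a mobility $M$, equal to $1$ or $u^{-2}$, and we multiply $\dot A_t$ by a constant $\epsilon\ge0$. The original flow has $M=\epsilon=1$. Setting $\epsilon=0$ imposes Gauss's law at each $\tau$.

## III. FLOW EQUATIONS AND FIXED POINTS

### A. Parametrization

We write $p=u^2q$ and $A_t=(1-u)v$, and define

$$w=\frac{(1-u)^2}{u^2h},\qquad W=u^4w\le u^2,$$

$$\mathcal A=\partial_u\,u^2h\,\partial_u+u^2\nabla^2,\qquad \mathcal B=u^2h\Big(\partial_u^2-\frac{2}{1-u}\partial_u\Big)+u^2\nabla^2 .$$

The flow becomes

$$\dot q=M\big[\mathcal Aq+(Wv^2-4u^3)q\big],\qquad \epsilon\dot v=M\big[\mathcal Bv-u^4q^2v\big],\qquad v|_{u=0}=\mu.\tag{5}$$

The vacuum is $(q,v)=(0,\mu)$. The quadratic forms of $-\mathcal A+4u^3$ in $L^2$ and of $-\mathcal B$ in $L^2(w)$ are

$$H(q)=\int\big[u^2hq_u^2+u^2|\nabla q|^2+4u^3q^2\big],\qquad b(z)=\int(1-u)^2\Big[z_u^2+\frac{|\nabla z|^2}{h}\Big].$$

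On their form domains $X$ and $Y$, described in the Appendix, they satisfy

$$H(q)\ge\tfrac14\int q^2,\qquad b(z)\ge\tfrac14\int wz^2 .\tag{6}$$

The energy relative to the vacuum is

$$\Delta E(q,v)=\tfrac12\Big[H(q)-\int Wv^2q^2-b(v)\Big].\tag{7}$$

Its derivative along the flow is $-\int\dot q^2/M+\epsilon\int w\dot v^2/M$, which has no definite sign when $\epsilon>0$.

### B. Ansätze and initial data

We consider two cases.

**Periodic case.** Here $\Sigma$ is a flat torus, and we set $\sigma=1$.

**Dark soliton case.** The fields have period $2\ell$ in $x$ and are periodic in $y$, with $q$ odd and $v$ even in $x$. We work on $\Sigma=(0,\ell)\times S^1$ and set $\sigma=\sin(\pi x/\ell)$. Data symmetric about $x=\ell/2$ describe a half-line with a Neumann cutoff.

We call continuous initial data *admissible* if

$$0\le q_0\le C\sigma,\qquad q_0\not\equiv0,\qquad v_0\ge c,\qquad |v_0-\mu|\le Cu .$$

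No $v_0$ is prescribed when $\epsilon=0$. The zero-field perturbations used in Ref. [4] are admissible. In each case the critical chemical potential is defined by

$$\mu_c^2=\inf_{q\in X\setminus\{0\}}\frac{H(q)}{\int Wq^2}>0 .\tag{8}$$

### C. The hairy fixed point

For $q\in X$ the functional $\Delta E(q,\cdot)$ is strictly concave on $\mu+Y$. Its maximizer $v[q]$ solves Gauss's law, and truncation shows that $0\le v[q]\le\mu$. We define the free energy

$$\mathcal F(q)=\Delta E(q,v[q]).$$

Subtracting two Gauss laws and testing with the difference of their solutions gives

$$b(v[q_1]-v[q_2])\le\mu^2\int W|q_1^2-q_2^2| .\tag{9}$$

The increment $\mathcal F(q_2)-\mathcal F(q_1)$ lies between the increments of $\Delta E(\cdot,v[q_1])$ and $\Delta E(\cdot,v[q_2])$. Together with (9), this shows that $\mathcal F$ is differentiable, and that its derivative is that of $\Delta E$ at fixed $v=v[q]$.

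Consider the trial potential $v=\mu(1-u/u_1)_+$ with $u_1=\min(1,1/\mu)$. It has $Wv^2\le1/16$ and $b(v)\le\mu^2|\Sigma|/u_1$, so (6) gives

$$2\mathcal F(q)\ge\tfrac34H(q)-\mu^2\max(1,\mu)|\Sigma| .\tag{10}$$

Moreover, $\mathcal F$ is a supremum of weakly lower semicontinuous functionals (see the Appendix). It therefore has a minimizer $q_*$, which we may replace by $|q_*|$.

If $\mu>\mu_c$, choose $q$ with $H(q)<\mu^2\int Wq^2$. Then (7) and (9) give $\mathcal F(tq)<0$ for small $t$, so $q_*\ne0$. With $v_*=v[q_*]$ we obtain a fixed point of (5) for every $M$ and $\epsilon$. The barriers in the Appendix give

$$c\sigma\le q_*\le C\sigma,\qquad c\le v_*\le\mu,\qquad \mu-v_*\le Cu .\tag{11}$$

For $\mu\le\mu_c$ we let $(q_*,v_*)$ denote the vacuum.

## IV. SOLUTIONS OF THE FLOW

### A. Global convergence

**Theorem 1.** *Let $M\in\{1,u^{-2}\}$ and $\epsilon\ge0$. In both cases of Sec. III B, admissible data give a unique solution for all $\tau\ge0$. If $\mu\neq\mu_c$, there are $C,\gamma>0$, depending on the parameters and the data, such that*

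$$\sup_{u,\vec x}\big(|p-p_*|+|A_t-A_{t*}|\big)\le Ce^{-\gamma\tau}.\tag{12}$$

*If $\mu=\mu_c$, then $\int\big[q^2+w(v-\mu)^2\big]/M\le C/\tau$.*

Existence and uniqueness are shown in the Appendix. We prove convergence in five steps, writing $z=v-v_*$. In the first three steps $\mu>\mu_c$.

**Step 1: the entropy.** Suppose for now that $q_0\ge c\sigma$. On bounded intervals of $\tau$, the ratios $f=q/q_*$ and $g=v/v_*$ are then bounded above and below. This justifies all the test functions used here. Define

$$S=\int\frac{q_*^2}{M}\,\eta(f)+\epsilon\int\frac{wv_*^2}{M}\,\eta(g),\qquad \eta(t)=\frac{t^2-1}2-\log t\ \ge\ \frac{(t-1)^2}{2}.$$

Let $F=\log f$, let $Z_0=\int q_*^2/M$, and let $m=Z_0^{-1}\int Fq_*^2/M$ be the mean of $F$. We also need the weighted forms

$$\mathcal Q(\xi)=\int u^2q_*^2\big(h\xi_u^2+|\nabla\xi|^2\big),\qquad \mathcal R(\xi)=\int(1-u)^2v_*^2\Big(\xi_u^2+\frac{|\nabla\xi|^2}{h}\Big).$$

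For any derivative $\partial$ we have the Picone identities

$$(\partial q)^2-\partial q_*\,\partial(q^2/q_*)=q_*^2(\partial f)^2,\qquad(\partial q_*)^2-\partial q\,\partial(q_*^2/q)=q_*^2(\partial F)^2,$$

and the same identities hold for $v$. Test the first equation of (5) with $q$ and with $q_*^2/q$, and use the stationary equation. This gives

$$\frac{d}{d\tau}\int\frac{q^2}{2M}=-\mathcal Q(f)+\int W(v^2-v_*^2)q^2,\qquad Z_0\dot m=\mathcal Q(F)+\int W(v^2-v_*^2)q_*^2 .\tag{13}$$

Next test the second equation of (5) with $v-v_*^2/v$, and its stationary version with $v^2/v_*-v_*$. Combining the two gives

$$\epsilon\frac d{d\tau}\int\frac{wv_*^2}M\eta(g)=-\mathcal R(g)-\mathcal R(\log g)-\int W(q^2-q_*^2)(v^2-v_*^2).$$

The coupling terms cancel in $\dot S$. Since $\mathcal R(g)=b(z)+\int Wq_*^2z^2$, we find

$$\dot S=-\mathcal Q(f)-\mathcal Q(F)-\mathcal R(g)-\mathcal R(\log g)\le-D,\qquad D:=\mathcal Q(F)+b(z).\tag{14}$$

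We also have $\mathcal Q(\xi)=H(q_*\xi)-\int Wv_*^2(q_*\xi)^2$. Hence zero is the lowest eigenvalue of $-\mathcal A+4u^3-Wv_*^2$, and it is simple. It is isolated because the spectrum below $1/4$ is discrete. As $1/M\le1$, the spectral gap gives

$$\int\frac{q_*^2}{M}(F-m)^2\le C\mathcal Q(F).\tag{15}$$

**Step 2: uniform bounds.** For general admissible data we replace $q_0$ by $q_0+\delta\sigma$ and seek bounds independent of $\delta\in(0,1]$.

The solution dominates that of $\dot q=M(\mathcal A-4u^3)q$ with initial value $q_0$, which is strictly positive for $\tau>0$. Thus $F\ge-C_0$ on a fixed ball for $1\le\tau\le2$. On this interval, (13) and (15) give

$$\dot m\ge c(m+C_0)^2-C\qquad\text{whenever }m<-C_0 .$$

This Riccati inequality bounds $m(2)$ from below, whatever the value of $m(1)$. With the finite-time bounds in the Appendix it follows that $S(2)\le C$.

By (14), $S$ stays bounded, and hence so does $\int q^2/M$. The Appendix then gives, for all $\tau$,

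$$f\le C,\qquad c\le v\le C,\qquad|z|\le Cu .\tag{16}$$

The function $t\mapsto\eta(e^t)$ is convex, so Jensen's inequality gives $S\ge Z_0\eta(e^m)$. For $\tau\ge2$ we conclude that $|m|\le C$ and $m^2\le CS$. By (16) we also have $\eta(f)\le CF^2$ and $\eta(g)\le Cz^2$. Equations (6) and (15) then yield

$$S\le C(m^2+D).\tag{17}$$

**Step 3: damping of the amplitude.** The dissipation $D$ does not control $m$, so we introduce $J=\int uwz/M$. Testing the equation for $z$ with the function $u$ gives

$$\epsilon\dot J=-b(z,u)-\int Wu\,(q^2v-q_*^2v_*).$$

We decompose

$$q^2v-q_*^2v_*=q^2z+q_*^2v_*(f^2-e^{2m})+q_*^2v_*(e^{2m}-1),$$

and note that $|f^2-e^{2m}|\le C|F-m|$. Using (6), (15) and $W\le\min(w,1/M)$, we obtain

$$\epsilon\dot J=-\kappa\,(e^{2m}-1)+O(\sqrt D),\qquad\kappa=\int Wu\,q_*^2v_*>0 .$$

Equation (13) gives $|\dot m|\le C(D+\sqrt D)$, while (6) and (16) give $|J|\le C\min(1,\sqrt D)$. Since $m(e^{2m}-1)\ge cm^2$ for bounded $m$,

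$$\frac{d}{d\tau}(\epsilon mJ)\le-cm^2+CD .\tag{18}$$

When $\epsilon=0$ the same calculation gives (18) with zero on the left.

The Cauchy–Schwarz inequality gives $|\epsilon mJ|\le CS$. For small $\beta>0$, the functional $\Lambda=S+\beta\epsilon mJ$ is therefore comparable to $S$. By (14), (17) and (18),

$$\dot\Lambda\le-c(D+m^2)\le-c\Lambda .$$

Thus $S$ decays exponentially, uniformly in $\delta$. Letting $\delta\to0$, and using (9) when $\epsilon=0$, we obtain

$$\int\frac{(q-q_*)^2+wz^2}{M}\le Ce^{-\gamma\tau}.\tag{19}$$

The bounds (16) also pass to the limit.

**Step 4: the normal phase.** For $\mu\le\mu_c$ we use

$$S_0=\int\frac{q^2}{2M}+\epsilon\mu^2\int\frac wM\,\eta(v/\mu),\qquad D_0=H(q)-\mu^2\int Wq^2+b(z).$$

The cancellation of Step 1 gives $\dot S_0\le-D_0\le0$. Hence $q\le C\sigma$, and $v$ obeys the bounds in (16). If $\mu<\mu_c$, then (6) and (8) give $D_0\ge cS_0$, and (19) follows.

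If $\mu=\mu_c$, let $\phi$ be the positive minimizer in (8), normalized by $\int\phi^2/M=1$, and set $n=\int q\phi/M$. The spectral gap gives $\int(q-n\phi)^2/M\le CD_0$, so $S_0\le C(n^2+D_0)$. As in Step 3,

$$\dot n=\int W(v^2-\mu^2)q\phi=O(\sqrt{D_0}),\qquad\epsilon\dot J=-n^2\mu\int Wu\phi^2+O(\sqrt{D_0}).$$

For small $\beta$, the functional $\Lambda=S_0+\beta\epsilon n^2J$ is comparable to $S_0$. It satisfies $\dot\Lambda\le-c(D_0+n^4)\le-c\Lambda^2$, where the last step uses that $S_0$ is bounded. Hence $S_0\le C/\tau$. When $\epsilon=0$, the bound on $z$ follows from (9).

**Step 5: pointwise decay.** Let $\mu\ne\mu_c$ and $\xi=q-q_*$. The functions $\xi$ and $z$ are bounded, so (19) makes them exponentially small in every local $L^k$ norm with $k<\infty$. They solve linear equations with sources bounded by $C(|\xi|+|z|)$. The local estimates in the Appendix then give exponential decay in $C^1$ on each region $u\ge u_0$. When $M=u^{-2}$ these estimates hold up to $u=0$, and the proof is complete.

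When $M=1$ we have, for small $u$,

$$(\partial_\tau-\mathcal A)\xi=O(u^2)(|\xi|+|z|),\qquad(\epsilon\partial_\tau-\mathcal B)z=O(u^4)(|\xi|+|z|),$$

$$\mathcal Au^{-1/2}=-\big(\tfrac14+O(u)\big)u^{-1/2},\qquad\mathcal Bu^{1/2}=-\big(\tfrac14+O(u)\big)u^{1/2}.$$

Choose $u_0$ small, and decrease $\gamma$ so that $\gamma\max(1,\epsilon)\le1/8$. For large $K$ the inequalities

$$|\xi|<Ke^{-\gamma\tau}u^{-1/2},\qquad|z|<Ke^{-\gamma\tau}u^{1/2}\tag{20}$$

hold at $\tau=1$ and at $u=u_0$. They also hold near $u=0$ on bounded intervals of $\tau$, because $\xi=O(1)$ and $z=O(u)$.

At a first interior point of equality, the left side of the corresponding equation would be at least $1/8-O(u)$ times the barrier in magnitude. The right side is only $O(u^2)$ times the barrier, which is a contradiction. So (20) persists, and (12) follows. ∎

### B. The energy along the flow

We now take the original flow (4) with spatially independent fields, and give energies per unit area.

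**Theorem 2.** *There are absolute constants $\mu_1,c>0$ with the following property. Let $\mu>\mu_1$, and let $\chi$ be continuous and positive on $[0,1]$. For all sufficiently small $\delta>0$, the solution with $p(u,0)=\delta u^2\chi(u)$ and $A_t(u,0)=\mu(1-u)$ satisfies*

$$\inf_\tau\Delta E\le-c\mu^{7/2},\qquad\lim_{\tau\to\infty}\int_\tau^{\tau+1}\Delta E\,d\tau'=\Delta E_*\ge-\tfrac12\mu^3,$$

*where $\Delta E_*$ is the equilibrium value. In particular, the energy is not monotone at low temperature.*

*Proof.* With $N=\frac12\int q^2$, Eqs. (5) and (7) give the exact relation

$$\Delta E=-\tfrac12\dot N-\tfrac12b(v).\tag{21}$$

By (19), $N$ converges, and by (14), $b(z)$ is integrable in $\tau$. The time averages of (21) therefore tend to $-\frac12b(v_*)=\Delta E_*$, which is at least $-\mu^3/2$ by (10). It remains to find a time at which $\dot N\ge c\mu^{7/2}$.

**The unstable mode.** Let $\lambda$ be the top eigenvalue of $\mathcal H=\mathcal A-4u^3+\mu^2W$, and let $W_m=\max W$. A trial function of width $\mu^{-1/2}$, centered at the interior maximum of $W$, gives

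$$\mu^2W_m-C\mu\le\lambda\le\mu^2W_m .$$

We take $\mu$ large enough that $\lambda\ge\mu^2W_m/2$. The positive eigenfunction $\phi$ obeys

$$(u^2h\phi')'=(\lambda+4u^3-\mu^2W)\phi .$$

It is regular at $u=1$. At $u=0$ it vanishes like $u^k$, where $k>0$ and $k(k+1)=\lambda$. Thus $u^2h\phi'$ vanishes at both ends, and it is increasing wherever $W<W_m/2$. The maximum of $\phi$ therefore lies in a fixed interior interval, and we normalize it to $1$.

Since $(u^2h\phi')'\ge-C\mu$, we have $\phi\ge1/2$ within a distance $c\mu^{-1/2}$ of the maximum. Consequently

$$\int\phi^2\ge c\mu^{-1/2}.\tag{22}$$

**The linear solution.** Let $q_L=\delta e^{\tau\mathcal H}\chi$. As $\tau\to\infty$, the function $e^{-\lambda\tau}q_L/\delta$ tends to $c_\chi\phi$ for some $c_\chi>0$. The convergence holds in $L^2$ by the spectral gap, and hence uniformly on $u\ge u_0$ by the local estimates. It is also uniform on $u<u_0$ for small $u_0$, by the maximum principle, since the potential of $\mathcal H-\lambda$ is below $-\lambda/2$ there.

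Define $\tau_\delta$ by $\delta c_\chi e^{\lambda\tau_\delta}=\mu$, and set $t=\tau-\tau_\delta$. At fixed $\mu$ and $t$ we have $q_L\to\mu e^{\lambda t}\phi$ uniformly as $\delta\to0$. Also, $\|q_L\|_\infty$ is bounded by a $\delta$-independent multiple of $e^{\lambda t}$.

**The nonlinear solution.** Let $I(\tau)=\int_0^\tau\|q_L\|_\infty^2\,d\tau'$. The comparison principle gives, in turn,

$$v\le\mu,\qquad q\le q_L,\qquad v\ge\mu e^{-I},\qquad q\ge q_L\exp\Big(-2\mu^2W_m\int_0^\tau I\,d\tau'\Big).$$

At $t=0$, dominated convergence shows that the last exponential factor tends to $\exp(-\mu^4W_m/2\lambda^2)$ as $\delta\to0$. This is at least $\vartheta:=e^{-2/W_m}$.

Set $t_1=\lambda^{-1}\log(2/\vartheta)$. Using the lower bound on $q$ at $t=0$ and the upper bound at $t=-t_1$, we find

$$\liminf_{\delta\to0}\big[N|_{t=0}-N|_{t=-t_1}\big]\ge\tfrac38\vartheta^2\mu^2\int\phi^2 .$$

Since $t_1\le C\mu^{-2}$, Eq. (22) shows that $\dot N\ge c\mu^{7/2}$ at some time in this interval. The claim follows from (21). ∎

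### C. The boundary theory

We continue with the original flow (4), again allowing spatial dependence. Let $r=(\mu-A_t)/u$, so that $c_2$ and $\bar\rho$ are the values of $q$ and $r$ at $u=0$. We use the coordinate $s=\log(1/u)$ and the profile

$$\Theta(s,\tau)=\tfrac12\operatorname{erfc}\Big(\frac{\tau-s}{2\sqrt\tau}\Big).$$

**Theorem 3.** *Suppose that the data are admissible and that the periodic extensions of $q_0$ and $r_0$ are $C^2$ up to $u=0$.*

*(a) At every finite $\tau$, the functions $c_2(\vec x,\tau)$ and $\bar\rho(\vec x,\tau)$ equal their initial values.*

*(b) If $\mu\ne\mu_c$, then as $\tau\to\infty$, uniformly in $0<u\le1$ and $\vec x$,*

$$\begin{aligned}q&=q_*+\big[c_2(\vec x,0)-c_{2*}(\vec x)\big]\,\Theta(s,\tau)+O(\tau^{-1/2}),\\ r&=r_*+\big[\bar\rho(\vec x,0)-\bar\rho_*(\vec x)\big]\,\Theta(s,\tau)+O(\tau^{-1/2}).\end{aligned}\tag{23}$$

*Proof of (a).* For $u\le1/2$ the flow reads

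$$\begin{aligned}\dot q&=hq_{ss}-(1-4u^3)q_s+u^2\nabla^2q+(Wv^2-4u^3)q,\\ \dot r&=h(r_{ss}-r_s)+u^2\nabla^2r+u^3q^2A_t .\end{aligned}$$

Each equation has the form $\dot\zeta=\mathcal D\zeta+O(u^2)$, where

$$\mathcal D=\big(1+O(u^3)\big)\partial_s^2-\big(1+O(u^3)\big)\partial_s+u^2\nabla^2,\qquad\mathcal Du\le2u .$$

Let $d(\vec x)$ be the initial boundary value of $\zeta$. Then $(\partial_\tau-\mathcal D)(\zeta-d)=O(u^2)$, and $\zeta-d=O(u)$ at $\tau=0$. On a bounded interval of $\tau$, comparison with $\pm Ke^{3\tau}u$ gives

$$|\zeta-d|\le Ke^{3\tau}u .\tag{24}$$

Letting $u\to0$ proves (a).

*Proof of (b).* On $u\ge u_0$ both $\Theta$ and the deviations from the fixed point are exponentially small, so we consider $u<u_0$. Let $\zeta$ now denote $q-q_*$ or $r-r_*=-(1-u)z/u$, and let $d$ be its initial boundary value. By (20), both differences are $O(u^{-1/2}e^{-\gamma\tau})$, with $\gamma\le1/8$. Hence

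$$(\partial_\tau-\mathcal D)\zeta=O(u^{3/2}e^{-\gamma\tau}).$$

The profile solves $\dot\Theta=\Theta_{ss}-\Theta_s$. For $\tau\ge1$, each of $\Theta$, $|\Theta_s|$ and $|\Theta_{ss}|$ is at most $Ce^{s/2-\tau/4}$. The remainder $\Xi=\zeta-d\,\Theta$ therefore satisfies

$$(\partial_\tau-\mathcal D)\Xi=O(u^{3/2}e^{-\gamma\tau}),\qquad\Xi|_{u=u_0}=O(e^{-\gamma\tau}),\qquad\Xi|_{\tau=1}=O(u).$$

The last estimate uses (24) and the regularity of the fixed point at $u=0$.

To bound $\Xi$, let $G$ solve $\dot G=G_{ss}-G_s$ on the real line with $G(s,0)=\operatorname{sech}s$, and define

$$Z(s,\tau)=\int_0^\tau e^{-\gamma\tau'}G(s,\tau-\tau')\,d\tau' .$$

The first two derivatives of $\operatorname{sech}s$ are bounded in magnitude by $\operatorname{sech}s$, so $|Z_s|,|Z_{ss}|\le Z$. Comparison and the heat kernel bound give

$$e^{-2\tau}\operatorname{sech}s\le G\le\min\big(2e^{s/2-\tau/4},\,C\tau^{-1/2}\big).$$

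For $\tau\ge1$ and $s\ge0$ it follows that

$$c\,ue^{-\gamma\tau}\le Z\le C\min\big(u^{-1/2}e^{-\gamma\tau},\,\tau^{-1/2}\big).$$

Since $\dot Z-Z_{ss}+Z_s=e^{-\gamma\tau}\operatorname{sech}s$, for small $u_0$ we have

$$(\partial_\tau-\mathcal D)Z\ge(u-Cu^{5/2})e^{-\gamma\tau}\ge\tfrac12ue^{-\gamma\tau}.$$

The maximum principle now gives $|\Xi|\le KZ\le C\tau^{-1/2}$. ∎

Part (a) extends to the droplets of Ref. [4]. With $A_y=Bx+uj$, the coefficient $j$ obeys $\dot j=\mathcal Aj-3u^3j-u^3q^2A_y$, and the equation for $q$ gains only an $O(u^2)$ term. Adding $K_1|\vec x-\vec x_0|^2$ to the barrier makes the proof of (24) local in $\vec x$. The condensate, charge density and current are therefore frozen for any classical solution in which $q,r,j$ are locally bounded up to $u=0$ and initially $C^2$. The same argument applies to axial droplets away from the axis.

Equation (23) describes a front at $u=e^{-\tau}$, of width $\sqrt{2\tau}$ in $\log u$. A coefficient read off at a small cutoff $u=u_c$ passes from its initial value to its equilibrium value at

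$$\tau=\log(1/u_c)+O\big(\sqrt{\log(1/u_c)}\big).$$

The limits $u\to0$ and $\tau\to\infty$ thus fail to commute whenever the initial and equilibrium boundary data differ. In Ref. [4] the condensate was extracted from the first three grid points. That procedure probes the field at a finite cutoff, and the resulting transient is not an evolution of the continuum coefficient $c_2$.

### D. A flow of the boundary observables

Both difficulties disappear if we impose Gauss's law and choose a mobility that brings the boundary to a finite distance.

**Theorem 4.** *Let $M=u^{-2}$ and $\epsilon=0$, and take admissible data.*

*(a) The free energy satisfies $\dot{\mathcal F}=-\int u^2\dot q^2\le0$ for almost every $\tau>0$.*

*(b) The observables $c_2$ and $\bar\rho$ are continuous in $\vec x$ and $\tau>0$. If $\mu\ne\mu_c$, then*

$$\sup_{\vec x}\big(|c_2-c_{2*}|+|\bar\rho-\bar\rho_*|\big)\le Ce^{-\gamma\tau}\qquad(\tau\ge1).$$

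*(c) At every $\tau>0$ the equilibrium relation $\partial\mathcal E/\partial\mu=-\int_\Sigma\bar\rho\,d^2x$ holds, where the derivative is taken at fixed $p$ with Gauss's law imposed.*

*Proof.* By Sec. III C, the flow is the gradient flow of $\mathcal F$ in $L^2(u^2du\,d^2x)$. This gives (a).

Since $c_2=q|_{u=0}$ and $\bar\rho=\mu-v_u|_{u=0}$, part (b) follows from the $C^1$ estimates of Step 5, which hold up to $u=0$.

For (c), multiply Gauss's law by $wv$ and integrate by parts. This gives

$$\mathcal E=\tfrac12H(q)-\tfrac12\mu\int_\Sigma\bar\rho\,d^2x .$$

At fixed $q$ the density $\bar\rho$ is linear in $\mu$, and differentiation gives the result. ∎

## V. CONCLUSION

We have shown that the zero-field gradient flow reaches the hairy black hole, or the dark soliton, from all admissible data and at every temperature below the critical one. The decreasing quantity is a relative entropy, while the energy can fall far below its equilibrium value on the way. The original flow leaves the boundary observables unchanged at every finite flow time. The constrained flow of Theorem 4 has the properties sought in Ref. [4]: its boundary observables evolve continuously to equilibrium while the free energy decreases.

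The convergence theorem concerns a periodic boundary and a real scalar of one sign on $\Sigma$. In particular, it shows that the soliton attracts data within its odd sector, and says nothing about perturbations that break this symmetry. The threshold $\mu_1$ in Theorem 2 has not been optimized, so that theorem does not contradict the monotone curves reported at $\alpha^2=0.03$ in Ref. [4]. We have not proved convergence in a magnetic field or with backreaction. In a magnetic field the coupling $p^2A_y^2$ spoils the cancellation in (14), so a different argument is needed.

## APPENDIX: ANALYTIC METHODS

**Function spaces.** The space $X$ is the completion in the norm $H^{1/2}$ of smooth functions, which in the soliton case vanish at $x=0,\ell$. The space $Y$ is the completion in the norm $b^{1/2}$ of smooth functions that vanish at $u=0$. The inequalities (6) follow by expanding

$$\int u^2h\Big(q_u+\frac q{2u}\Big)^2\ge0,\qquad\int(1-u)^2\Big(z_u-\frac z{2u}\Big)^2\ge0$$

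and integrating by parts.

Since $W\le u^2$, Eq. (6) and Rellich's theorem show that $q\mapsto\int Wv^2q^2$ is weakly continuous on $X$ for bounded $v$. This gives the lower semicontinuity used in Sec. III C and the existence of a minimizer in (8). By Weyl's theorem it also shows that $-\mathcal A+4u^3-Wv^2$ has discrete spectrum below $1/4$.

**Local estimates.** Put $1-u=R^2$. Near the horizon, $\mathcal A$ and $\mathcal B$ become smooth uniformly elliptic operators acting on functions radial in $\mathbb R^2$ and $\mathbb R^4$, respectively. The horizon is therefore an interior point. In the soliton case we reflect across $x=0,\ell$.

When $M=u^{-2}$, the operator $M\mathcal A$ is uniformly elliptic near $u=0$ on functions radial in $\mathbb R^3$ with radius $u$. The operator $M\mathcal B$ is uniformly elliptic there, with a Dirichlet condition.

The standard local boundedness, $W^{2,k}$ and Schauder estimates, the strong maximum principle and Hopf's lemma [14] thus apply on every region $u\ge u_0>0$. They apply up to $u=0$ when $M=u^{-2}$. Fixed points do not depend on $M$, so they and all their $\vec x$ derivatives are $C^2$ up to $u=0$.

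When $M=1$, bounded solutions obey the maximum principle on $0<u<u_0$ with no condition at $u=0$. To see this, add a small multiple of $e^{C\tau}/u$.

**Global existence.** Both $H$ and $b$ are Dirichlet forms. Their semigroups preserve positivity and contract $L^\infty$, and the weak comparison principle holds [15]. The coefficients $MW$, $Mu^3$ and $Mu^4$ are bounded. For $\epsilon>0$, Picard iteration therefore gives a unique local bounded solution with $q\in X$ and $v-\mu\in Y$ for $\tau>0$, depending continuously on the data.

The same argument works for $\epsilon=0$. Indeed, $\mathcal Bu\le-2u^2$ implies

$$|v[q_1]-v[q_2]|\le\tfrac12\mu u\,\|q_1^2-q_2^2\|_\infty .$$

Comparison gives $0\le v\le\bar v:=\max(\mu,\sup v_0)$, with $\bar v=\mu$ if $\epsilon=0$. It then gives $0\le q\le Ce^{C\tau}\sigma$, so the solution is global. If $q_0\ge c\sigma$, we also have $q\ge ce^{-C\tau}\sigma$.

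**Barriers for the potential.** Suppose that $q\le K$ on an interval $[0,\tau_1)$, where $\tau_1$ may be infinite. The inequalities $\mathcal Bu\le-2u^2$ and $\mathcal Be^{-K^2u/2}\ge K^2u^2e^{-K^2u/2}$ give, by comparison,

$$|v-\mu|\le Cu,\qquad v\ge ce^{-K^2u/2}.$$

The constants depend on $K$ and the data, but not on $\tau_1$. The same bounds hold for $v_*$.

**Barriers for the scalar.** We have $\mathcal A(\sigma u)=\sigma(2u+O(u^3))$, $\mathcal A\sigma=O(u^2)\sigma$ and $Wv^2-4u^3=O(u^2)$. For $u_0$ small, depending only on $\bar v$ and $\Sigma$, it follows that on $u<u_0$ the function $\sigma(2-u/u_0)$ is a supersolution of the scalar equation and $\sigma(1+u/u_0)$ is a subsolution.

If $\int q^2/M$ is bounded in $\tau$, the local estimates give $q\le C\sigma$ on $u\ge u_0$ for all $\tau$. The supersolution extends this bound to the whole domain.

Finally, let $q\in X$ be a nonnegative, nonzero solution of $(-\mathcal A+4u^3-Wv^2)q=0$ with $v$ bounded. The local estimates and Hopf's lemma give $c\sigma\le q\le C\sigma$ on $u\ge u_0$. By (6), the operator is coercive on $u<u_0$ once $\bar v^2u_0^2<1/4$, so the two barriers extend these bounds to $u=0$. This proves (11), and the same bounds for the critical mode $\phi$ of Step 4.
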